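# Intersection Non-emptiness for Star-Free Language Classes: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrighi, Fernau, Hoffmann, Holzer, Jecker, de Oliveira Oliveira and Wolf classified the complexity of Intersection Non-emptiness along the dot-depth and Straubing–Thérien hierarchies. We give a short proof of this classification that works directly from the definitions of the levels. One case cannot be proved as stated: for DFAs accepting languages of level $\mathcal L_{3/2}$, the problem is in NP over every fixed alphabet, but we show that it is PSPACE-complete when the alphabet is part of the input. All other cases are proved at full strength. We also shorten the proof that partially ordered NFAs can be exponentially larger than NFAs, and improve the gap over two letters from $2^{\Omega(\sqrt n)}$ to $2^{\Omega(n)}$.

## 1 Introduction

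Intersection Non-emptiness asks whether finite automata $A_1,\dots,A_m$ accept a common word. Kozen [9] proved it PSPACE-complete, and Rampersad and Shallit [14] proved it NP-complete for finite languages. Arrighi et al. [1] studied it under the promise that all input languages lie in a given level of the Straubing–Thérien hierarchy [15, 16] or of the dot-depth hierarchy [2].

In this work we reprove their classification, summarized below.

| Level | Automata | Complexity | Proof |
|---|---|---|---|
| $\mathcal L_0$ | DFAs or NFAs | in $\mathrm{AC}^0$ | Theorem 1 |
| $\mathcal L_{1/2}$ | DFAs / NFAs | L-complete / NL-complete | Theorem 2 |
| $\mathcal B_0$ | DFAs or NFAs | NP-complete | Theorem 3 |
| $\mathcal B_{1/2}$, $\mathcal L_1$ | DFAs | NP-complete | Theorem 3 |
| $\mathcal B_0$, $\mathcal B_{1/2}$, $\mathcal L_1$, $\mathcal L_{3/2}$ | partially ordered NFAs | NP-complete | Theorem 3 |
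| $\mathcal L_{3/2}$, fixed non-unary alphabet | DFAs | NP-complete | Theorem 3 |
| $\mathcal B_1$, $\mathcal L_2$ and above | DFAs or NFAs | PSPACE-complete | Theorem 9 |
| $\mathcal L_{3/2}$, alphabet in the input | DFAs | **PSPACE-complete** | Theorem 10 |

The last row departs from [1], where this case is placed in NP. That claim is therefore false unless NP = PSPACE. Remark 11 locates the faulty step, which also underlies the proofs in [1] for DFAs at levels $\mathcal B_{1/2}$ and $\mathcal L_1$.

Our first simplification concerns membership in NP. The argument in [1] passes through a characterization of $\mathcal L_{3/2}$ by partially ordered NFAs and a state-merging analysis of minimal such automata. We stay with DFAs and show that a long common word has a factor that can be deleted. The tools are the pigeonhole principle and the easy direction of known forbidden-pattern characterizations [5, 13], which we prove in a few lines. Our treatment of the alphabet resembles the small-model argument of Weis and Immerman [17]. A single reduction from SAT then gives all NP-hardness statements. It uses the padding idea of [1], but needs neither Vertex Cover nor a counting automaton.

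Our second simplification concerns PSPACE-hardness over two letters. Following [10], the proof in [1] uses a two-stage encoding, with separate automata for four kinds of malformed words and for wrong initial configurations, final configurations and steps. We also encode computations, as Kozen did, but write each whole configuration as one word of a prefix-synchronized code in the sense of Gilbert [4]. One family of automata then suffices, and one identity places their languages in $\mathcal B_1$.

For the logspace cases we only streamline the argument of [1]. Apart from standard facts of automata and complexity theory, the proof of the first seven rows uses no outside result. The results of [1] on commutative languages are separate from the classification, and we do not revisit them.

## 2 Preliminaries

Alphabets are finite and non-empty, and $\operatorname{alph}(w)$ is the set of letters occurring in $w$. DFAs are complete. We write $q\cdot w$ for the state reached from $q$ on $w$, and $L_q$ for the language accepted from $q$. An automaton is *partially ordered* (a poNFA or poDFA) if it can never return to a state it has left.

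An instance consists of automata $A_1,\dots,A_m$ over an alphabet $\Sigma$. Throughout, $N$ is their total number of states, and a *witness* is a word accepted by all of them. The alphabet is part of the input unless we say that it is fixed. Membership of the languages in a level is a promise. Reductions use logarithmic space unless stated otherwise.

A *monomial* is a language
$$\Gamma_0^*a_1\Gamma_1^*\cdots a_d\Gamma_d^*\qquad(d\ge0,\ a_j\in\Sigma,\ \Gamma_j\subseteq\Sigma),$$
and the $a_j$ are its *marked letters*. We use the standard descriptions of the low levels.

- $\mathcal L_0=\{\emptyset,\Sigma^*\}$, and $\mathcal B_0$ consists of the finite and co-finite languages.
- $\mathcal L_{3/2}$ consists of the finite unions of monomials.
- $\mathcal B_{1/2}$ consists of the finite unions of monomials with every $\Gamma_j\in\{\emptyset,\Sigma\}$.
- $\mathcal L_{1/2}$ consists of the finite unions of monomials with every $\Gamma_j=\Sigma$.
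- $\mathcal L_1$, $\mathcal B_1$ and $\mathcal L_2$ are the Boolean closures of $\mathcal L_{1/2}$, $\mathcal B_{1/2}$ and $\mathcal L_{3/2}$, respectively.

The level $\mathcal B_0$ is contained in each of $\mathcal B_{1/2}$, $\mathcal L_1$ and $\mathcal L_{3/2}$. The level $\mathcal B_1$ is contained in $\mathcal L_2$ and in all higher levels.

## 3 Inside Logspace

**Theorem 1.** *For DFAs or NFAs with languages in $\mathcal L_0$, Intersection Non-emptiness is in $\mathrm{AC}^0$.*

*Proof.* There is a witness if and only if the empty word is one, that is, if and only if all initial states are accepting. ∎

**Theorem 2.** *For languages in $\mathcal L_{1/2}$, the problem is L-complete for DFAs and NL-complete for NFAs, under $\mathrm{AC}^0$ reductions. Hardness holds over one letter.*

*Proof.* Let $\Sigma=\{a_1,\dots,a_k\}$ and $z=(a_1\cdots a_k)^N$. A non-empty $L(A_i)$ contains a word of length less than $N$. It is closed under inserting letters, so it contains $z$. It therefore suffices to run each automaton on $z$. This takes logarithmic space, and is deterministic for DFAs.

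Reachability from $s$ to $t$ in a directed graph is NL-complete, and is L-complete when all outdegrees are one [7]. Replace the edges leaving $t$ by a loop, label all edges by $a$, and make $s$ initial and $t$ accepting. The language is $a^da^*$ if $t$ is at distance $d$ from $s$, and empty if $t$ is unreachable. In both cases it belongs to $\mathcal L_{1/2}$. If all outdegrees are one, the automaton is a DFA. ∎

## 4 NP-Completeness

**Theorem 3.** *Intersection Non-emptiness is NP-complete for each of the following kinds of input:*

1. *DFAs with languages in $\mathcal B_0$, in $\mathcal B_{1/2}$, or in $\mathcal L_1$;*
2. *DFAs with languages in $\mathcal L_{3/2}$, over any fixed alphabet of at least two letters;*
3. *poNFAs with languages in any one of these four levels;*
4. *NFAs with languages in $\mathcal B_0$.*

*Hardness holds over two letters, even if one language is finite and all the others are in $\mathcal L_{1/2}$.*

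We prove membership in Section 4.1 and hardness in Section 4.2. Section 4.3 proves the following independent result, which appears in [1] with an NFA of size $O(n^2)$ and the lower bound $2^{n-1}$.

**Theorem 4.** *For every $n\ge1$, some co-finite binary language has an NFA with $O(n)$ states but no poNFA with fewer than $2^n$ states.*

### 4.1 NP-Membership

We bound the length of a shortest witness. The first half of the next lemma is due to Masopust and Krötzsch [11]. The second half uses the easy part of Simon's classical description of $\mathcal L_1$.

**Lemma 5.** *If all $A_i$ are poNFAs, or all are DFAs with languages in $\mathcal L_1$, then a shortest witness has length less than $N$.*

*Proof.* For poNFAs, fix an accepting run of each automaton on the witness. Together these runs change state fewer than $N$ times. A letter on which no run changes state can be deleted.

For $L\in\mathcal L_1$, it now suffices to show that the minimal DFA is partially ordered. For some $d$, membership in $L$ depends only on the set of subsequences of length at most $d$. Suppose that $x$ leads to $p$, that $p\cdot u=q$, and that $q\cdot v=p$. The words $(uv)^d$ and $(uv)^du$ have the same subsequences of length at most $d$, namely all such words over $\operatorname{alph}(uv)$. Hence $x(uv)^dz\in L\iff x(uv)^duz\in L$ for all $z$. This gives $L_p=L_q$, so $p=q$. ∎

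The levels $\mathcal B_{1/2}$ and $\mathcal L_{3/2}$ are handled together.

**Lemma 6.** *Let $p$ be a reachable state of a DFA for $L$, let $q=p\cdot y$, and let $v$ be a non-empty word with $p\cdot v=p$ and $q\cdot v=q$. Suppose that*

*(a) $L\in\mathcal B_{1/2}$, or*

*(b) $L\in\mathcal L_{3/2}$ and $\operatorname{alph}(y)\subseteq\operatorname{alph}(v)$.*

*Then $L_p\subseteq L_q$.*

*Proof.* Write $L$ as a union of monomials of the relevant kind, each with at most $d$ marked letters. Let $x$ lead to $p$, and let $z\in L_p$. Then $xv^{d+1}z$ matches one of the monomials. Some copy of $v$ contains no marked position, so it is matched inside one factor $\Gamma_j^*$. In both cases $y\in\Gamma_j^*$, so inserting $y$ next to this copy gives a word $xv^eyv^{d+1-e}z\in L$. The part before $z$ leads to $q$, and thus $z\in L_q$. ∎

**Lemma 7.** *Let all $A_i$ be DFAs, let $w$ be a shortest witness, and put $M=N(N^2+1)$.*

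*(a) If all languages are in $\mathcal B_{1/2}$, then $|w|<M$.*

*(b) If all languages are in $\mathcal L_{3/2}$, then $|w|<M^{|\Sigma|}$.*

*Proof.* Suppose not. We first choose an alphabet $\Gamma$ and $M$ consecutive non-empty factors of $w$ over $\Gamma$, called *blocks*.

In case (a), take $\Gamma=\Sigma$ and $M$ single letters. In case (b), let $k$ be least such that $w$ has a factor of length $M^k$ with at most $k$ distinct letters. Then $1\le k\le|\Sigma|$. Cut this factor into $M$ blocks of length $M^{k-1}$. By minimality of $k$, each block uses the same set $\Gamma$ of exactly $k$ letters.

For a state $q$, let $R(q)=\{q\cdot y\mid y\in\Gamma^*\}$. While an automaton reads the blocks, the set $R$ of its current state can only shrink. Over all automata, this happens fewer than $N$ times. So we can write
$$w=x\,u_0u_1\cdots u_{N^2}\,z,$$
where the $u_j$ are blocks during which none of these sets changes.

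We claim that $u_0$ can be deleted. Fix one automaton, let $r$ be its state after $x$, and put
$$p_j=r\cdot u_0u_1\cdots u_j,\qquad q_j=r\cdot u_1\cdots u_j\qquad(0\le j\le N^2).$$
There are $j<j'$ with $(p_j,q_j)=(p_{j'},q_{j'})$. Thus $v=u_{j+1}\cdots u_{j'}$ fixes both $p_j$ and $q_j$, and in case (b) we have $\operatorname{alph}(v)=\Gamma$. Moreover, $q_j\in R(r)=R(p_j)$, so $q_j=p_j\cdot y$ for some $y\in\Gamma^*$. By Lemma 6, the word $u_{j+1}\cdots u_{N^2}z\in L_{p_j}$ is also accepted from $q_j$.

Hence every automaton accepts $xu_1\cdots u_{N^2}z$, which contradicts the choice of $w$. ∎

In cases 1–3 of Theorem 3, we can therefore guess and check a witness of polynomial length. In case 4, first test in polynomial time whether some $L(A_i)$ is finite. If so, every witness is shorter than $N$. If not, all languages are co-finite and a witness exists.

### 4.2 NP-Hardness

The next lemma completes the proof of Theorem 3.

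**Lemma 8.** *Over any alphabet with at least two letters, the problem is NP-hard for poDFAs of which one accepts a finite language and the others accept co-finite languages in $\mathcal L_{1/2}$.*

*Proof.* Take a CNF formula with $n$ variables. Read a word of length $n$ as an assignment, with one designated letter meaning false and all others meaning true. For each clause $C$, let
$$K_C=\{w\in\Sigma^n\mid w\text{ satisfies }C\}\ \cup\ \Sigma^{n+1}\Sigma^*.$$
The formula is satisfiable if and only if $\Sigma^n\cap\bigcap_CK_C\neq\emptyset$.

Each of these languages has a poDFA that counts up to $n+1$ and, for $K_C$, records whether $C$ has been satisfied. Finally, $K_C$ is co-finite, and it is the union of the monomials $\Sigma^*a_1\Sigma^*\cdots a_d\Sigma^*$ over its words $a_1\cdots a_d$ with $d\le n+1$. ∎

### 4.3 Large Partially Ordered NFAs

As in [1], we take the union of a co-finite language and a simple periodic one. The co-finite language is accepted by guessing an error in a long prescribed word, as in [12]. Taking that word from a shift register avoids any recoding of the alphabet.

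*Proof of Theorem 4.* For every $n$ there is a linear recurrence of order $n$ over $\mathbb F_2$ whose non-zero solutions have period $2^n-1$ and contain each non-zero window of length $n$ once per period [6]. Take the solution beginning with $1^n$. Let $\sigma=\sigma_1\cdots\sigma_r$ be its longest prefix in which $1^n$ occurs only once. Then $r=2^n+n-2\ge2^n-1$.

A word fails to be a prefix of $\sigma$ exactly when it has a $0$ among its first $n$ letters, violates the recurrence somewhere, or has an occurrence of $1^n$ starting after the first position. An NFA can guess and verify such a failure with a counter up to $n+1$ and one parity bit. Hence
$$L=\{01,10\}^*\ \cup\ \{w\mid\text{the letters of }w\text{ at odd positions do not form a prefix of }\sigma\}$$
has an NFA with $O(n)$ states. It contains all words longer than $2r$, so it is co-finite.

Consider an accepting run of a poNFA for $L$ on $\sigma_1\bar\sigma_1\cdots\sigma_r\bar\sigma_r$, where $\bar b=1-b$. Suppose that the run stays in one state while reading some pair $\sigma_j\bar\sigma_j$. That state has loops on both letters, so the word is still accepted when this pair is replaced by $\sigma_j\sigma_j$. But the resulting word is not in $L$. So the run changes state in each of the $r$ pairs. As it never returns to a state, it visits at least $r+1\ge2^n$ states. ∎

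## 5 PSPACE-Completeness

**Theorem 9.** *For DFAs or NFAs with languages in $\mathcal B_1$, in $\mathcal L_2$, or in any higher level, Intersection Non-emptiness is PSPACE-complete, even over two letters.*

**Theorem 10.** *If the alphabet is part of the input, the problem is PSPACE-complete already for DFAs with languages in $\mathcal L_{3/2}$.*

For membership, guess a witness and the runs letter by letter, and apply Savitch's theorem.

For hardness, fix a deterministic one-tape machine $T$ that decides a PSPACE-complete language in polynomial space. We may assume that it always halts, with a blank tape and its head on the first cell, in either its accepting or its rejecting state.

Given an input, encode configurations cell by cell, with a constant number of bits per cell and the state attached to the scanned cell. Let $n$ be the total number of bits. One step of $T$ is then computed by a map
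$$f=(f_1,\dots,f_n)\colon\{0,1\}^n\to\{0,1\}^n$$
that fixes halting configurations and in which each $f_i$ depends on $O(1)$ bits. Let $s$ and $t$ be the initial and the accepting configuration. The machine accepts if and only if iterating $f$ leads from $s$ to $t$. It halts after fewer than $2^n$ steps.

### 5.1 Dot-Depth One

*Proof of Theorem 9.* For $c\in\{0,1\}^n$, define the *row*
$$\langle c\rangle=1^{n+1}\,0\,c\,0.$$
Let $R$ be the set of rows and $\ell=2n+3$ their length.

*Distinct occurrences of rows in a word never overlap.* Indeed, suppose one row starts inside an earlier one. Its prefix $1^{n+1}$ cannot cover the final $0$ of the earlier row, so it lies within that row. But a row contains $1^{n+1}$ only at its beginning.

For $1\le i\le n$, let $K_i$ consist of the words $\langle c_0\rangle\cdots\langle c_e\rangle$ such that $c_0=s$, $c_e=t$, and bit $i$ of $c_{j+1}$ equals $f_i(c_j)$ for all $j<e$. Then $\bigcap_iK_i\ne\emptyset$ if and only if $T$ accepts.

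A DFA for $K_i$ stores its position in the current row, the predicted value of bit $i$, and the $O(1)$ bits needed for the next prediction. Two more flags record whether the current row is the first one and whether it agrees with $\langle t\rangle$ so far. This DFA has $O(n)$ states and can be built in logarithmic space.

Let $E_i$ be the finite set of words $\langle c\rangle\langle c'\rangle$ in which bit $i$ of $c'$ equals $f_i(c)$. We claim that
$$K_i=\bigl(\langle s\rangle\Sigma^*\cap\Sigma^*\langle t\rangle\bigr)\ \setminus\ \Sigma^*\,(R\,\Sigma^\ell\setminus E_i)\,\Sigma^*.$$
The right-hand side is a Boolean combination of three languages in $\mathcal B_{1/2}$, so the claim gives $K_i\in\mathcal B_1$.

Since rows do not overlap, a word of $K_i$ contains no occurrences of rows other than those in its definition. It therefore lies in the right-hand side.

Conversely, a word in the right-hand side starts with $\langle s\rangle$. Whenever at least $\ell$ letters follow a row, the next $\ell$ letters form a row with the correct bit $i$. So the word is a sequence of such rows followed by fewer than $\ell$ letters. This remainder is empty, since otherwise the suffix $\langle t\rangle$ would overlap the last row of the sequence. Thus the word is in $K_i$. ∎

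This completes the proof of the classification, except for the case that needs correcting.

### 5.2 Level 3/2 over Growing Alphabets

We use one direction of a theorem of Pin and Weil [13].

> Let a DFA accept $L$, and let $e\ge1$ be such that $u^e$ and $u^{2e}$ act identically on its states for every word $u$. Suppose that $xu^ez\in L$ implies $xu^eu'u^ez\in L$ for all words $x,z,u,u'$ with $\operatorname{alph}(u')\subseteq\operatorname{alph}(u)$. Then $L\in\mathcal L_{3/2}$.

Taking $v=u^e$ and $y=u'u^e$, with $p$ the state after $xu^e$, gives the converse of Lemma 6(b). That is, if $L_p\subseteq L_q$ for all $p,q,v,y$ as in that lemma, then $L\in\mathcal L_{3/2}$.

Our automata meet this condition by forgiving an error when a suitable repetition follows it. Further automata ensure that a witness contains no repetition, so that nothing is ever forgiven. The notion of repetition comes from Klein and Zimmermann [8] and is also used in [1]. A similar jump between fixed and growing alphabets is known for universality of restricted poNFAs [10].

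*Proof of Theorem 10.*

**Registers.** Use one register for each tape cell, and one control register for the pair of state and head position. Initialize them according to $s$.

A *move* is a triple of a non-halting state, a head position and a tape symbol. It *tests* that the control register and the scanned cell hold these values, then *sets* both as $T$ prescribes. It ignores all other cells. We omit moves that leave the tape. Thus $T$ accepts if and only if some sequence of moves passes all tests and leaves the accepting state in the control register.

A letter of $\Sigma$ is a move together with a *rank* in $\{1,\dots,n\}$. A *$j$-repetition* in a word is a pair of positions of rank $j$ with only smaller ranks between them. The rank sequences $Z_1=1$ and $Z_j=Z_{j-1}\,j\,Z_{j-1}$ contain no repetition, by induction, and $|Z_n|=2^n-1$.

Add $n$ one-bit registers called *guards*, initially $0$. For guard $j$, a letter of rank $j$ tests for $0$ and sets $1$, a letter of higher rank sets $0$, and a letter of lower rank does nothing. Guard $j$ fails a test exactly on the words that contain a $j$-repetition.

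**Automata.** We build one DFA per register. Put $\theta=j$ for guard $j$, and $\theta=0$ for the other registers. The states are the values of the register, *alarm states* $\bot_\theta,\dots,\bot_n$, and a sink $\top$.

The DFA follows the value of its register until a test fails, and then enters $\bot_\theta$. From $\bot_h$, a letter of rank $k$ leads to
$$\bot_k\ \text{ if }k>h,\qquad\top\ \text{ if }k=h>\theta,\qquad\bot_h\ \text{ otherwise}.$$
Alarm states reject and $\top$ accepts. All values accept, except control values whose machine state is not the accepting one. These DFAs can be built in logarithmic space. Note that reaching $\top$ requires an $h$-repetition for some $h>\theta$.

**Correctness.** If $T$ accepts, rank its moves by a prefix of $Z_n$. No test fails, and we obtain a witness.

Conversely, let $w$ be a witness. If $w$ contains a repetition, take one of greatest rank $j$. Then guard $j$ fails a test and its DFA never reaches $\top$, so it rejects $w$. Hence $w$ contains no repetition, and no DFA reaches $\top$. Since all of them accept, no test fails, and $w$ describes an accepting computation.

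**The languages are in $\mathcal L_{3/2}$.** Let a non-empty word $v$ fix both $p$ and $q=p\cdot y$, where $\operatorname{alph}(y)\subseteq\operatorname{alph}(v)$. It suffices to show that $q=p$ or $q=\top$. The alarm states and $\top$ lie on no cycles except self-loops, so if $v$ fixes one of them, every letter of $v$ fixes it. Assuming $q\ne\top$, there are three cases.

- *The state $p$ is not a value.* Then every letter of $y$ fixes $p$, so $q=p$.
- *Both $p$ and $q$ are values.* If some letter of $v$ sets the register, the last such letter determines both $p\cdot v$ and $q\cdot v$, so $p=q$. Otherwise all letters of $y$ ignore the register, and again $p=q$.
- *The state $p$ is a value and $q=\bot_h$.* If $h>\theta$, then $y$, and hence $v$, contains a letter of rank $h$, and this letter does not fix $q$. So $h=\theta$, and all ranks in $v$ are at most $\theta$. In particular $\theta\ge1$, and the register is guard $\theta$. A test fails in $y$, so $y$ and $v$ contain a letter of rank $\theta$. Then $vv$ contains a $\theta$-repetition, and $p\cdot vv$ is not a value. This contradicts $p\cdot v=p$. ∎

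**Remark 11.** The NP-membership proof in [1] shows that distinct states of a minimal poNFA accept distinct languages. It concludes that such a poNFA is no larger than the minimal DFA. However, the languages of the states of an NFA need not be left quotients of its language, so this does not follow.

The conclusion is in fact false, without any complexity assumption. Apply the construction above to a machine that counts to $2^k$ in space $O(k)$ and then accepts. We obtain $O(k)$ DFAs with $O(k)$ states each and languages in $\mathcal L_{3/2}$, whose shortest witness has length at least $2^k$. By Lemma 5, equivalent poNFAs need more than $2^k$ states in total.

## 6 Conclusion and Open Problems

Above logspace, the classification rests on deleting a factor from a long witness and on one identity for sequences of non-overlapping rows. The deletion argument also shows where the alphabet matters. Its bound is independent of $\Sigma$ at level $\mathcal B_{1/2}$, but exponential in $|\Sigma|$ at level $\mathcal L_{3/2}$. By Remark 11, this dependence cannot be removed.

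Theorem 10 applies to NFAs as well. When the alphabet is part of the input, it therefore settles the question raised in [1] for NFAs at level $\mathcal L_{3/2}$. We have not treated general NFAs at levels $\mathcal B_{1/2}$ and $\mathcal L_1$, or at level $\mathcal L_{3/2}$ over a fixed alphabet.

It would also be interesting to know whether Theorem 10 survives when both the languages and their complements must lie in $\mathcal L_{3/2}$. This is the intersection problem for the variety **DA**, listed as open in [3]. Lemma 7 places it in NP over every fixed alphabet.

## References

1. E. Arrighi, H. Fernau, S. Hoffmann, M. Holzer, I. Jecker, M. de Oliveira Oliveira, P. Wolf. On the complexity of intersection non-emptiness for star-free language classes. *FSTTCS 2021*, LIPIcs 213, 34:1–34:15. Full version: arXiv:2110.01279.
2. R. S. Cohen, J. A. Brzozowski. Dot-depth of star-free events. *J. Comput. Syst. Sci.* 5, 1971.
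3. L. Fleischer. The intersection problem for finite semigroups. arXiv:1806.04996, 2018.
4. E. N. Gilbert. Synchronization of binary messages. *IRE Trans. Inform. Theory* 6, 1960.
5. C. Glaßer, H. Schmitz. Languages of dot-depth 3/2. *Theory Comput. Syst.* 42, 2008.
6. S. W. Golomb. *Shift Register Sequences*. Holden-Day, 1967.
7. N. Immerman. *Descriptive Complexity*. Springer, 1999.
8. F. Klein, M. Zimmermann. How much lookahead is needed to win infinite games? *Log. Methods Comput. Sci.* 12(3), 2016.
9. D. Kozen. Lower bounds for natural proof systems. *FOCS 1977*.
10. M. Krötzsch, T. Masopust, M. Thomazo. Complexity of universality and related problems for partially ordered NFAs. *Inf. Comput.* 255, 2017.
11. T. Masopust, M. Krötzsch. Partially ordered automata and piecewise testability. *Log. Methods Comput. Sci.* 17(2), 2021.
12. A. R. Meyer, L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. *SWAT 1972*.
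13. J.-É. Pin, P. Weil. Polynomial closure and unambiguous product. *Theory Comput. Syst.* 30, 1997.
14. N. Rampersad, J. Shallit. Detecting patterns in finite regular and context-free languages. *Inf. Process. Lett.* 110, 2010.
15. H. Straubing. A generalization of the Schützenberger product of finite monoids. *Theor. Comput. Sci.* 13, 1981.
16. D. Thérien. Classification of finite monoids: the language approach. *Theor. Comput. Sci.* 14, 1981.
17. P. Weis, N. Immerman. Structure theorem and strict alternation hierarchy for FO² on words. *Log. Methods Comput. Sci.* 5(3), 2009.
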